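\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\wh}{\widehat}

\title{Detecting 3-manifold decompositions by bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilton and Zalesskii showed that the Kneser--Milnor and JSJ decompositions of a closed, orientable 3-manifold can be recovered from the profinite completion of its fundamental group. We give a short proof, in which the infinitesimal rigidity of hyperbolic structures replaces both profinite Poincar\'e duality and the theorems of Agol and Wise.
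\end{abstract}

A closed, orientable 3-manifold $M$ is usually studied by cutting it into geometric pieces, first along spheres and then along tori. Both decompositions are visible in $\pi_1M$. It is far from obvious that they remain visible in the profinite completion $\wh{\pi_1M}$, since an isomorphism of completions need not respect the discrete groups. Wilton and Zalesskii proved that they do \cite{WZ19}. Their argument depends on the work of Agol and Wise on virtually special groups \cite{Agol,Wise}, which prompts a question.

\begin{question}
How much of the theory of 3-manifold groups is needed to recover the decompositions of $M$ from $\wh{\pi_1M}$?
\end{question}

We shall see that much older tools suffice, once geometrization is granted. We reprove both decomposition theorems of \cite{WZ19}. The first is about spheres.

\begin{letterthm}[Wilton--Zalesskii]\label{thm: KM}
Suppose that closed, orientable 3-manifolds $M$ and $M'$ have prime decompositions
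\[
M_1\#\ldots\#M_m\#r(S^1\times S^2)\quad\text{and}\quad M'_1\#\ldots\#M'_{m'}\#r'(S^1\times S^2),
\]
with the $M_i$ and $M'_i$ irreducible. If $f:\wh{\pi_1M}\to\wh{\pi_1M'}$ is an isomorphism, then $m=m'$, $r=r'$ and, after renumbering, $f$ carries each $\wh{\pi_1M_i}$ to a conjugate of $\wh{\pi_1M'_i}$.
\end{letterthm}

The second, which is the main theorem, is about tori.

\begin{letterthm}[Wilton--Zalesskii]\label{thm: JSJ}
For closed, orientable, irreducible 3-manifolds $M$ and $M'$, every isomorphism $\wh{\pi_1M}\to\wh{\pi_1M'}$ induces an isomorphism of JSJ graphs, under which the fundamental groups of corresponding pieces have isomorphic profinite completions.
\end{letterthm}

We prove this in its full equivariant form, which is Theorem \ref{thm: main} below. Wilkes treated graph manifolds in \cite{Wil18a}, and gave a second proof and an extension to manifolds with boundary in \cite{Wil18b}. The theorem has since become an ingredient of Xu's work on profinite almost rigidity \cite{Xu}.

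The difficulty in both theorems lies in the hyperbolic pieces, and is isolated in the next statement.

\begin{letterthm}\label{thm: hyperbolic}
Let $N$ be an orientable hyperbolic 3-manifold of finite volume, closed or cusped, and let $\wh{\pi_1N}$ act on a profinite tree with abelian edge stabilizers. If every peripheral subgroup fixes a vertex, then so does $\wh{\pi_1N}$.
\end{letterthm}

This too is known: see \cite[Lemmas 3.4 and 4.4]{WZ19}, and \cite{Wil18b} for a more general result. Both of those proofs have two stages. The first is to know that abelian subgroups of $\wh{\pi_1N}$ are procyclic or peripheral. This is a principal result of \cite{WZ17}, obtained from the theorems of Agol and Wise by way of malnormal hierarchies. The second is a count of cohomological dimensions. It needs the theory of profinite Poincar\'e duality groups or pairs, together with the goodness of 3-manifold groups, which again comes from Agol and Wise.

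Our proof of Theorem \ref{thm: hyperbolic} uses neither stage. A discrete group that splits over an abelian subgroup has representations that can be \emph{bent} along the splitting, a construction due to Thurston and developed by Johnson and Millson \cite{JM}. We show that an action on a profinite tree still allows one to bend the $p$-adic holonomy representation to first order, after passing to a finite cover. This contradicts the rigidity theorem of Weil and Garland. There is no need to identify the edge stabilizers, because every abelian subgroup of $\SL_2$ centralizes a non-zero element of $\Sl_2$.

The bending argument, in Section \ref{sec: geometric}, is the new part of this paper. Extending a $p$-adic representation to the completion is a familiar device, used for instance in \cite{BMRS}. The plan of showing that each piece of $M$ fixes a vertex in the tree of $M'$ comes from \cite{WZ19}, as does the use of acylindricity for the Seifert-fibred pieces. The acylindricity of the profinite JSJ tree is quoted there from \cite{HWZ,WZ17}. We include a proof (Lemma \ref{lem: local} and Proposition \ref{prop: acylindrical}), so that no result of \cite{HWZ}, \cite{WZ17} or \cite{WZ19} is used.

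\section{Preliminaries}

Manifolds are connected. Subgroups of profinite groups are closed, and their homomorphisms, actions and cocycles are continuous. The stabilizer of $x$ in a group $H$ is written $H_x$.

\subsection{Profinite trees}

For a profinite space $X$, we view the elements of $\wh{\Z}[[X]]$ as \emph{measures}, that is, as finitely additive $\wh{\Z}$-valued functions on the clopen subsets of $X$. The same goes for $\Z_p[[X]]$. A point is identified with the unit mass at that point.

\begin{definition}
A \emph{profinite tree} $T$ consists of profinite spaces $V$ and $E$, of vertices and edges, and continuous maps $d_0,d_1:E\to V$, such that
\[
0\to\wh{\Z}[[E]]\xrightarrow{\ \partial\ }\wh{\Z}[[V]]\to\wh{\Z}\to0
\]
is exact. Here $\partial\mu(O)=\mu(d_1^{-1}O)-\mu(d_0^{-1}O)$, and the map to $\wh{\Z}$ is the total mass. Actions on $T$ are required to commute with $d_0$ and $d_1$.
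\end{definition}

Thus, throughout this paper, the space of edges is compact. The definition in \cite{Ribes} is more permissive, but the tree of a finite graph of profinite groups is always of this kind.

For vertices $u,w$, we write $[u,w]$ for the unique measure on $E$ with boundary $w-u$. It depends continuously and equivariantly on $u$ and $w$, and $[u,v]+[v,w]=[u,w]$. Since $\partial$ is injective, $T$ has no circuits. Two vertices are therefore joined by at most one reduced finite path, although there may be none.

A group acting on $T$ is \emph{elliptic} if it fixes a vertex. An action is \emph{$k$-acylindrical}, or just \emph{acylindrical}, if any two vertices fixed by a common non-trivial element are joined by a path of at most $k$ edges. We need three basic facts, due to Zalesskii and Mel'nikov; see \cite[\S2]{ZM} or \cite[\S4.1]{Ribes}.

\begin{theorem}\label{thm: ZM}
Let a profinite group $H$ act on a profinite tree $T$.
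\begin{enumerate}[(i)]
\item The fixed set $T^H$ is empty or a profinite tree. In particular, if $H$ fixes two vertices then it fixes an edge.
\item If $H$ is finite then it is elliptic.
\item If $H$ acts freely then it is projective, so $H\not\cong\wh{\Z}^2$.
\end{enumerate}
\end{theorem}

\subsection{Hyperbolic structures}

We call a compact, orientable 3-manifold $N$ \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. Its \emph{peripheral} subgroups are the conjugates of the fundamental groups $P_1,\ldots,P_n$ of its boundary tori, where possibly $n=0$. The holonomy lifts to $\SL_2(\C)$ \cite{Culler}, and may be conjugated to a faithful representation
\[
\rho:\pi_1N\to\SL_2(R),
\]
where $R$ is a finitely generated subring of a number field $K$ \cite[Chapter 3]{MR}. The group $\pi_1N$ then acts by conjugation on the matrices of trace zero.

\begin{theorem}[Weil, Garland]\label{thm: rigidity}
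For every field $F$ containing $K$, the restriction map
\[
H^1(\pi_1N,\Sl_2(F))\to\bigoplus_{i=1}^n H^1(P_i,\Sl_2(F))
\]
is injective.
\end{theorem}

For $F=\C$ this is classical infinitesimal rigidity \cite{Weil,Garland}; the formulation above is the case of the adjoint representation in \cite[Theorem 0.1]{MFP}. The first cohomology of a finitely generated group commutes with field extensions, so the statement passes from $\C$ to $K$, and from $K$ to $F$.

\subsection{JSJ trees}

Let $M$ be closed, orientable and irreducible. By geometrization, $M$ can be cut along disjoint incompressible tori into \emph{pieces} that are hyperbolic, Seifert fibred or Sol-manifolds. As in \cite{WZ19}, the \emph{JSJ decomposition} is the one with the fewest tori; see \cite[Chapter 1]{AFW} for background. In particular, a geometric manifold, such as a torus bundle, is its own only piece.

The tori split $\pi_1M$ as a graph of groups, with Bass--Serre tree $T_M$. This splitting is \emph{efficient} \cite[Theorem A]{WZ10}: the group $\pi_1M$ is residually finite, the vertex and edge groups are separable, and their closures in $\wh{\pi_1M}$ are their profinite completions. The cosets of these closures are the vertices and edges of a profinite tree $\wh{T}_M$ containing $T_M$ \cite[\S6.3]{Ribes}. The group $\wh{\pi_1M}$ acts on $\wh{T}_M$ with edge stabilizers isomorphic to $\wh{\Z}^2$, and the quotient is the JSJ graph $\pi_1M\backslash T_M$.

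\section{Geometric 3-manifolds}\label{sec: geometric}

In this section we prove Theorem \ref{thm: hyperbolic}, and then deal with the other geometries. Until that theorem is proved, $H$ is a finitely generated profinite group acting on a profinite tree $T$ with abelian edge stabilizers.

Fix a prime $p$ and a vertex $v$, and let $z_g\in\Z_p[[E]]$ be the image of $[v,gv]$. Then $z$ is a cocycle:
\begin{equation}\label{eq: cocycle}
z_{gh}=z_g+gz_h.
\end{equation}
It is a coboundary on each elliptic subgroup, since $[v,gv]=[v,w]-g[v,w]$ whenever $g$ fixes $w$. For a clopen set $D\subseteq E$, the stabilizer $H_D$ is open, and $g\mapsto z_g(D)$ is a homomorphism $H_D\to\Z_p$. One may think of $D$ as a surface in a finite cover, and of $z_g(D)$ as an intersection number. Our first lemma finds a non-separating surface.

\begin{lemma}\label{lem: crossing}
Suppose that a Sylow $p$-subgroup $S$ of $H$ is not virtually abelian. If $H$ is not elliptic, then $z_g(D)\neq0$ for some clopen $D\subseteq E$ and some $g\in H_D$.
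\end{lemma}
\begin{proof}
We first check that $S$ is not elliptic. Suppose that $S$ fixes a vertex $w$, and let $U$ be an open normal subgroup of $H$. The Sylow subgroup $S\cap U$ of $U$ is non-abelian, so it fixes no other vertex, by Theorem \ref{thm: ZM}(i). Its normalizer therefore fixes $w$, and the Frattini argument gives $H=UN_H(S\cap U)=UH_w$. As $U$ was arbitrary, $H=H_w$, contrary to hypothesis.

Since $V$ is an inverse limit of finite $S$-sets, it follows that $V$ has a finite $S$-invariant clopen partition $\mathcal{V}$, no member of which is preserved by $S$. Let $\mathcal{E}$ be the common refinement of $d_0^{-1}\mathcal{V}$ and $d_1^{-1}\mathcal{V}$. Then $\partial$ descends to a map $\Z_p[\mathcal{E}]\to\Z_p[\mathcal{V}]$, and we work in these quotients.

Suppose the lemma fails. Choose one $D$ from each $S$-orbit in $\mathcal{E}$, and define $\nu\in\Z_p[\mathcal{E}]$ by $\nu(gD)=z_g(gD)$ for $g\in S$. This is well defined, since $z_{gh}(gD)=z_g(gD)+z_h(D)$ and $z_h(D)=0$ for $h\in S_D$. Evaluating (\ref{eq: cocycle}) on $ghD$ shows that $z_g=\nu-g\nu$ for all $g\in S$. Applying $\partial$, we find that $v+\partial\nu\in\Z_p[\mathcal{V}]$ is $S$-invariant. Its total mass is $1$, which is impossible because every $S$-orbit in $\mathcal{V}$ has size divisible by $p$.
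\end{proof}

Next we bend along $D$. Let $\rho:H\to\SL_2(\Z_p)$ be a homomorphism, and let $H$ act on $L=\Sl_2(\Z_p)$ by conjugation via $\rho$.

\begin{lemma}\label{lem: bending}
Suppose that $z_g(D)\neq0$ for some clopen $D\subseteq E$ and some $g\in H_D\cap\ker\rho$. Then there are an open subgroup $U$ containing $g$ and a cocycle $\xi:U\to L$, such that $\xi(g)\neq0$ and $\xi$ is a coboundary on every elliptic subgroup of $U$.
\end{lemma}
\begin{proof}
Choose $j$ with $z_g(D)\not\equiv0\bmod p^j$, and put
\[
U=\{h\in H_D\mid \rho(h)\equiv1\bmod p^j\}.
\]
For $n\geq j$, consider the cocycles $U\to L/p^nL$ that are coboundaries on all elliptic subgroups and whose value at $g$ is non-zero modulo $p^j$. As $U$ is finitely generated, they form an inverse system of finite sets. Since $L$ is compact, any element of the inverse limit has the required properties. So it suffices to find one such cocycle for a given $n$.

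Let $e\in D$. The abelian group $U_e$ fixes some $x\in L\smallsetminus pL$. Indeed, if $\rho(U_e)$ contains a matrix $a\neq\pm1$ then we rescale $a-a^{-1}$, and otherwise any $x$ will do. The elements of $U$ that move $x$ modulo $p^n$ form a compact set, and none of them fixes $e$. Hence $e$ has a clopen neighbourhood $B\subseteq D$ such that $hB\cap B=\varnothing$ for all these elements $h$. The formula
\[
c(hb)=hx\qquad(h\in U,\ b\in B)
\]
therefore defines a locally constant, $U$-equivariant map $c:UB\to L/p^nL$. All its values are congruent to $x$ modulo $p^j$.

As $e$ varies, finitely many of the $U$-invariant clopen sets $UB$ cover $D$. Remove their overlaps to obtain a partition of $D$. Since $z_g$ is additive, for one of these $e$ there is a $U$-invariant clopen set $D'\subseteq UB$ with $z_g(D')\not\equiv0\bmod p^j$. Using the corresponding $x$ and $c$, define
\[
\xi_n(h)=\int_{D'}c\,dz_h\in L/p^nL .
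\]
The integral is a finite sum, and $\mu\mapsto\int_{D'}c\,d\mu$ is a continuous map of $U$-modules. So $\xi_n$, like $z$, is a cocycle that is a coboundary on elliptic subgroups. Finally, $\xi_n(g)\equiv z_g(D')x\not\equiv0\bmod p^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hyperbolic}]
Let $H=\wh{\pi_1N}$. Infinitely many primes split completely in $K$, so for some $p$ there is an embedding $K\to\Q_p$ taking $R$ into $\Z_p$. The holonomy then extends to $\rho:H\to\SL_2(\Z_p)$. The image is a compact $p$-adic Lie group, and is not virtually soluble because it contains $\pi_1N$. Proper subalgebras of $\Sl_2(\Q_p)$ are soluble, so the image is open. A Sylow $p$-subgroup of $H$ thus has open image too, and so is not virtually abelian.

Suppose that $H$ is not elliptic. Lemma \ref{lem: crossing} provides $D$ such that $g\mapsto z_g(D)$ is a non-zero homomorphism $H_D\to\Z_p$. It does not factor through $\rho(H_D)$, whose Lie algebra $\Sl_2(\Q_p)$ is perfect. Hence $z_g(D)\neq0$ for some $g\in H_D\cap\ker\rho$. Let $U$ and $\xi$ be as in Lemma \ref{lem: bending}.

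The group $U\cap\pi_1N$ is the fundamental group of a finite cover of $N$, and its peripheral subgroups are elliptic. By Theorem \ref{thm: rigidity} for this cover, there is $y\in\Sl_2(\Q_p)$ with $\xi(h)=hy-y$ for all $h\in U\cap\pi_1N$. By density, the same holds for all $h\in U$. But $\rho(g)=1$, so $\xi(g)=0$, a contradiction.
\end{proof}

For acylindrical actions, the remaining geometries are easy.

\begin{corollary}\label{cor: pieces}
Let $N$ be a piece of a closed, orientable, irreducible 3-manifold. Then $\wh{\pi_1N}$ is elliptic in every acylindrical action on a profinite tree $T$ with abelian edge stabilizers.
\end{corollary}
\begin{proof}
The normalizer of a non-trivial elliptic subgroup $Z$ is elliptic. Indeed, $T^Z$ is an ordinary tree of finite diameter, and the normalizer fixes its central vertex or both ends of its central edge. A subgroup isomorphic to $\wh{\Z}^2$ has a non-trivial elliptic subgroup by Theorem \ref{thm: ZM}(iii), and is therefore elliptic itself.

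If $N$ is hyperbolic, this applies to the closures of the peripheral subgroups, and we conclude by Theorem \ref{thm: hyperbolic}. If $\pi_1N$ is finite, we use Theorem \ref{thm: ZM}(ii).

In the remaining cases, $\pi_1N$ has a subgroup $A\cong\Z^2$ that contains a non-trivial normal subgroup $Z$ of $\pi_1N$. For a Sol-manifold, $A$ can itself be chosen normal. For an aspherical Seifert-fibred manifold, take $Z$ to be the fibre subgroup, and adjoin the square of an element of infinite order modulo $Z$. These fundamental groups are subgroup separable, by Mal'cev's theorem on virtually polycyclic groups and by \cite{Scott} respectively, so $\overline{A}\cong\wh{\Z}^2$. Hence $\overline{Z}$ is elliptic, and so is its normalizer $\wh{\pi_1N}$.
\end{proof}

\section{The Kneser--Milnor decomposition}

Theorem \ref{thm: KM} follows quickly, and its proof shows the pattern that we shall use for tori.

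\begin{proposition}\label{prop: irreducible}
If $M$ is closed, orientable and irreducible, then $\wh{\pi_1M}$ is elliptic in every action on a profinite tree $T$ with trivial edge stabilizers.
\end{proposition}
\begin{proof}
By Theorem \ref{thm: ZM}(i), a non-trivial element fixes at most one vertex, so Corollary \ref{cor: pieces} applies to each piece. We may therefore assume that there is a JSJ torus. Send each vertex of $T_M$ to the unique vertex of $T$ fixed by its stabilizer. Adjacent vertices have the same image, because their stabilizers intersect non-trivially. This equivariant map is thus constant, and its value is fixed by $\pi_1M$, hence by $\wh{\pi_1M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: KM}]
Use $f$ to identify both completions with one group $G$. The prime decomposition of $M$ gives an action of $G$ on a profinite tree with trivial edge stabilizers \cite[\S6.3]{Ribes}. There are $m$ orbits of vertices with non-trivial stabilizer, and these stabilizers are the conjugates of the $\wh{\pi_1M_i}$. (The latter are non-trivial by the Poincar\'e conjecture and residual finiteness.) Each fixes only one vertex, so they are exactly the maximal non-trivial elliptic subgroups, and they form $m$ conjugacy classes.

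The same holds for $M'$, and by Proposition \ref{prop: irreducible} the two trees have the same elliptic subgroups. So $m=m'$ and the conjugacy classes agree. The quotient of $G$ by the subgroup they generate is free profinite, of rank equal to both $r$ and $r'$.
\end{proof}

\section{The JSJ decomposition}

We now turn to the precise form of Theorem \ref{thm: JSJ}, which is \cite[Theorem 4.3]{WZ19}. A JSJ graph has no preferred orientation, and we allow the orientations of its edges to be chosen freely.

\begin{theorem}\label{thm: main}
Let $M$ and $M'$ be closed, orientable, irreducible 3-manifolds. For every isomorphism $f:\wh{\pi_1M}\to\wh{\pi_1M'}$ there is an $f$-equivariant isomorphism of profinite trees $\phi:\wh{T}_M\to\wh{T}_{M'}$.
\end{theorem}

To apply Corollary \ref{cor: pieces} we need these trees to be acylindrical. Write $G=\wh{\pi_1M}$, and suppose for now that $M$ has at least one JSJ torus. In Wilkes' terminology \cite{Wil18a}, a piece is \emph{minor} if it is the twisted interval bundle over the Klein bottle, and \emph{major} otherwise. We use the same words for vertices of $\wh{T}_M$.

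Minimality of the decomposition has some standard consequences. No piece is $T^2\times I$, no two minor pieces are adjacent, and no Seifert fibrations of the pieces on the two sides of a torus agree on that torus. Thus each major Seifert-fibred piece has a hyperbolic base orbifold. Every vertex stabilizer is non-abelian, and is virtually abelian exactly when the vertex is minor. A minor vertex has exactly two neighbours, both major.

For a major vertex $v$, let $Z_v\lhd G_v$ be the closure of the fibre subgroup if the piece is Seifert fibred, and the trivial subgroup if it is hyperbolic. In either case $Z_v$ is procyclic. The next two results are essentially contained in \cite{HWZ} and \cite[Lemma 4.5]{WZ17}; see also \cite{Wil18a}. The combination of Dehn filling with reduction modulo primes goes back to Hamilton \cite{Hamilton}.

\begin{lemma}\label{lem: local}
Let $v$ be a major vertex of $\wh{T}_M$.
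\begin{enumerate}[(i)]
\item If $e,e'$ are distinct edges at $v$, then $G_e\cap G_{e'}\subseteq Z_v$.
\item If a major vertex $u\neq v$ is adjacent to $v$, or shares a minor neighbour with $v$, then $Z_u\cap Z_v=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We shall use twice that the closures of two independent cyclic subgroups of $\Z^2$ meet trivially in $\wh{\Z}^2$. This holds because $\wh{\Z}$ is torsion-free.

(i) We may take $G_v=\wh{\pi_1N}$ for a piece $N$. An open normal subgroup $U$ of $G_v$ defines a finite cover $N_U$, whose boundary tori correspond to the $U$-orbits of edges at $v$. For all small enough $U$, the edges $e$ and $e'$ lie in different orbits. Then $U_e$ and $U_{e'}$ are conjugate in $U$ to $\overline{P}$ and $\overline{Q}$, where $P$ and $Q$ are the groups of two different boundary tori of $N_U$. Since $G_e/Z_v$ is torsion-free, it suffices to show that any $x\in\overline{P}$ that is conjugate in $U$ into $\overline{Q}$ lies in $Z_v$.

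If $N$ is Seifert fibred, choose $U$ so that $N_U=\Sigma\times S^1$, where $\Sigma$ has at least three boundary circles. Some homomorphism $\pi_1\Sigma\to\Z$ sends the circle belonging to $P$ to $1$ and the circle belonging to $Q$ to $0$. The induced map $U\to\wh{\Z}$ kills $x$, and its kernel meets $\overline{P}$ inside $Z_v$.

If $N$ is hyperbolic, Dehn fill the torus of $P$ along a primitive element $\alpha\in P$, leaving the other tori unfilled. For all but finitely many $\alpha$, the result is hyperbolic and the core of the filling is a geodesic \cite[\S5.8]{Thurston}. Extend $\alpha$ to a basis $\alpha,\beta$ of $P$, and write $x=\alpha^s\beta^t$ with $s,t\in\wh{\Z}$. The holonomy of the filled manifold gives a homomorphism $\pi_1N_U\to\SL_2(R)$, for a finitely generated ring $R$ of algebraic numbers. It kills $\alpha$, sends $Q$ to matrices of trace $\pm2$, and sends $\beta$ to a matrix whose eigenvalues $\lambda^{\pm1}$ are not roots of unity. Enlarge $R$ to contain $\lambda^{\pm1}$.

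By Schinzel's form of Zsigmondy's theorem \cite{Schinzel}, for every large $n$ there is a prime of the number field modulo which $\lambda$ has order exactly $n$. These primes are distinct, so $R$ can be reduced modulo all but finitely many of them. Each reduction gives a finite quotient of $U$, in which the trace of $x$ is $\lambda^t+\lambda^{-t}=\pm2$. So $\lambda^t=\pm1$ in the residue field, and $n$ divides $2t$. As this holds for all large $n$, we have $t=0$ and $x\in\overline{\langle\alpha\rangle}$. Two independent choices of $\alpha$ now give $x=1$.

(ii) We may assume that $u$ and $v$ are both Seifert fibred and, after translating, that they lie in $T_M$. Their fibres then lie in a common edge group $\Z^2$, and we need them to be independent. If $u$ and $v$ are adjacent, this holds by minimality. Otherwise, the minor vertex between them has group $\langle a,b\mid bab^{-1}=a^{-1}\rangle$, the edge group is $\langle a,b^2\rangle$, and conjugation by $b$ takes the fibre of $u$ to the fibre of $v$. The only slopes preserved by $b$ are $a$ and $b^2$. These are the fibres of the two Seifert fibrations of the minor piece, so by minimality the fibre of $u$ is neither.
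\end{proof}

The lemma bounds the length of a path fixed by a non-trivial element. A little more is needed, since vertices of a profinite tree need not be joined by a path at all.

\begin{proposition}\label{prop: acylindrical}
The action of $G$ on $\wh{T}_M$ is 4-acylindrical.
\end{proposition}
\begin{proof}
Let $g\neq1$ fix vertices $u$ and $w$, and let the closed set $F\subseteq E$ be the support of $\mu=[u,w]$. The fixed set of $g$ is a profinite tree containing $u$ and $w$, so it contains $F$. Let $B$ consist of $u$, $w$ and all vertices that meet at least two edges of $F$.

We claim that every endpoint of an edge of $F$ lies in the closure $\overline{B}$. Suppose, say, that $e\in F$ and $d_1e\notin\overline{B}$. Near $e$ we can find a clopen subset $D$ of $F$ with $\mu(D)\neq0$ and $d_1(D)\cap B=\varnothing$. The closed sets
\[
d_1(D)\quad\text{and}\quad d_1(F\smallsetminus D)\cup d_0(F)\cup\{u,w\}
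\]
are then disjoint. For a clopen set $O$ containing the first and missing the second, we get $\mu(D)=\partial\mu(O)=0$. This contradiction proves the claim.

Let $C$ be the set of major vertices $v$ with $g\in Z_v$. It is closed, since it meets each of the finitely many major orbits $Gv$ in the image of the compact set $\{h\in G\mid h^{-1}gh\in Z_v\}$. The major vertices and the minor vertices form clopen sets, and balls of finite radius are closed because $E$ is compact.

By Lemma \ref{lem: local}(i), the major vertices of $B$ lie in $C\cup\{u,w\}$. By the claim, so do all major endpoints of edges of $F$. Lemma \ref{lem: local}(ii) now has two consequences. An edge of $F$ with two major endpoints meets $u$ or $w$. Every minor vertex of $B$ is within distance one of $u$ or $w$, and by the claim so is every minor endpoint of an edge of $F$.

Therefore each edge of $F$ lies in the ball of radius two about $u$ or in the ball of radius two about $w$. If these balls were disjoint, a clopen set of vertices $O$ containing the second and missing the first would satisfy $\partial\mu(O)=0$. But $\partial\mu(O)=(w-u)(O)=1$. So the balls meet.
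\end{proof}

It remains to recover the tree from its elliptic subgroups.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $G=\wh{\pi_1M}$ act on $\wh{T}_{M'}$ via $f$. Both actions have abelian edge stabilizers, and both are acylindrical, by Proposition \ref{prop: acylindrical} or because the tree is a point. By Corollary \ref{cor: pieces}, each vertex stabilizer of either tree is elliptic in the other. The two trees thus have the same elliptic subgroups.

In either tree, the stabilizer of a vertex fixes no other vertex. This is clear if the tree is a point, and otherwise follows from Theorem \ref{thm: ZM}(i), as vertex stabilizers are then non-abelian. So $v\mapsto G_v$ is a bijection from the vertices to the maximal elliptic subgroups. We obtain an equivariant bijection $\phi$ between the two vertex sets, with $G_{\phi(v)}=G_v$. If the trees are points, we are done. If not, $\phi$ matches up the minor vertices, since these are the ones with virtually abelian stabilizer.

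We claim that, in either tree, distinct vertices $u$ and $w$ are adjacent if and only if $G_u\cap G_w$ is not procyclic and fixes no minor vertex outside $\{u,w\}$. Consider two distinct vertices fixed by a non-procyclic subgroup. By acylindricity they are joined by a reduced path, which the subgroup fixes. By Lemma \ref{lem: local}(i), no interior vertex of this path is major. Hence the path is either one edge, or two edges with a minor midpoint and major ends. This proves the `if' direction. Conversely, if $u$ and $w$ are adjacent then $G_u\cap G_w\cong\wh{\Z}^2$. Any third vertex fixed by this group is at distance two from one of them, and so is major.

The claim shows that $\phi$ and $\phi^{-1}$ preserve adjacency. An edge is determined by its endpoints, so $\phi$ extends to an equivariant isomorphism of graphs, and we orient the JSJ graph of $M'$ so that $\phi$ commutes with $d_0$ and $d_1$. Finally, each tree is a finite disjoint union of compact orbits $G/G_x$, so $\phi$ is a homeomorphism.
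\end{proof}

Passing to the quotients by $G$, and comparing the stabilizers of $v$ and $\phi(v)$, gives Theorem \ref{thm: JSJ}.

\end{document}
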